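# Type checking and typability are undecidable in Nakano's system of guarded recursion

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that type checking and typability are undecidable in $\lambda{\bullet}\mu$, the type assignment system with which Nakano introduced the later modality in 2000. Type checking is undecidable already for one fixed type without recursion. Typability means having a type in which the universal type $\top$ does not occur, or does not occur positively. The proof adapts a method of Baillot and Terui for Elementary Affine Logic: modalities are replaced by integer levels, and typing by linear inequalities. In $\lambda{\bullet}\mu$ these inequalities can simulate a queue machine.

## 1 Introduction

The later modality $\bullet$ of Nakano [Nak00] makes self-reference safe: a recursive type may mention itself, even negatively, provided it does so under a $\bullet$. Fixed-point combinators become typable, and types still guarantee that programs produce output. The modality is now a standard tool in semantics [AMRV07, BMSS12] and in programming with infinite data (for recent work see [CDL26, SBM26]).

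Most later calculi ask the programmer to write the introductions and eliminations of $\bullet$. The original system $\lambda{\bullet}\mu$ assigns types to ordinary lambda-terms and handles the modality by subtyping. Its use therefore depends on an algorithm for placing the modalities.

Nakano left open whether type checking and typability are decidable [Nak00], and he asked the same questions for the later variant $\lambda\mathbf A$ [Nak17, §11]. Rowe gave an inference procedure for Nakano-style types which is sound but not complete ([Row12]; see [Sev19, §7]). The closest positive result is due to Severi [Sev19]. She removes subtyping, and decides typing in the resulting subsystem by unification and integer linear programming. We show that no such algorithm exists for $\lambda{\bullet}\mu$ itself.

**Contribution.** Baillot and Terui [BT04] avoid searching for modal rules. They count modalities along paths, express correctness by linear constraints on these counts, and use invariance under scaling to pass between integers and rationals. We carry out this analysis for $\lambda{\bullet}\mu$. Recursive types make the constraint system infinite, with unknowns indexed by words. Subtyping relates words that differ at their right end, and application relates words that differ at their left end. Together they give a queue. We obtain that:

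- there is a type $A_1$ without $\mu$ such that $\{M \mid\ \vdash M:A_1\}$ is $\Sigma^0_1$-complete (Theorem 12);
- the set of closed terms having a type without $\top$ is $\Sigma^0_1$-complete, and so is the set of those having a type without positive $\top$ (Theorem 15).

Scaling explains the form of the second proof. A pure term cannot fix the unit in which delays are measured, so the simulation must be correct over the rationals.

We also borrow the description of recursive subtyping by positions [KPS95], the derivation of subtypings from systems of equations [AC93], and the encoding of subtyping constraints by terms [HM95]. Passing from type checking to typability by terms that force types is an idea of Wells [Wel99].

**Outline.** Section 2 recalls $\lambda{\bullet}\mu$. Section 3 extracts linear inequalities from derivations. Section 4 shows that a class of such inequalities is undecidable. Section 5 expresses this class by terms, first in a fixed context (5.1) and then with no context (5.2).

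**Notations.** We write $I=\lambda x.x$, and $\bullet^nA$ for $A$ preceded by $n$ modalities. The empty word is $\epsilon$. A word is *even* or *odd* according to its length $|w|$.

## 2 Typing in $\lambda{\bullet}\mu$

Types are generated by

$$A,B ::= X \mid \bullet A \mid A\to B \mid \mu X.A,$$

where in $\mu X.A$ the variable $X$ occurs only under $\bullet$. We put $\top=\mu X.{\bullet}X$. Two types are equivalent, $A\simeq B$, when their infinite unfoldings agree up to the equation $A\to\top\simeq B\to\top$. Nakano axiomatizes this relation by unfolding and uniqueness of guarded fixed points. Our results hold with or without the equation on $\top$.

The rules are in Figure 1. There $\gamma$ is a set of assumptions $X\preceq Y$, shown only in the rule that changes it.

$$X\preceq Y\ \text{ if it belongs to }\gamma\qquad A\preceq\top\qquad A\preceq B\ \text{ if }A\simeq B$$

$$A\preceq\bullet A\qquad\quad A\to B\preceq\bullet A\to\bullet B\ \ ({\to}\bullet)\qquad\quad \bullet A\to\bullet B\preceq\bullet(A\to B)\ \ (\bullet{\to})$$

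$$\frac{A\preceq B\quad B\preceq C}{A\preceq C}\qquad\frac{A\preceq B}{\bullet A\preceq\bullet B}\qquad\frac{A'\preceq A\quad B\preceq B'}{A\to B\preceq A'\to B'}\qquad\frac{\gamma,X\preceq Y\vdash A\preceq B}{\gamma\vdash\mu X.A\preceq\mu Y.B}\ (\mu)$$

$$\frac{}{\Gamma,x:A\vdash x:A}\qquad\frac{}{\Gamma\vdash M:\top}\qquad\frac{\bullet\Gamma\vdash M:\bullet A}{\Gamma\vdash M:A}\ \text{(shift)}\qquad\frac{\Gamma\vdash M:A\quad\vdash A\preceq B}{\Gamma\vdash M:B}$$

$$\frac{\Gamma,x:A\vdash M:B}{\Gamma\vdash\lambda x.M:A\to B}\qquad\frac{\Gamma\vdash M:\bullet^n(A\to B)\quad\Gamma\vdash N:\bullet^nA}{\Gamma\vdash MN:\bullet^nB}$$

Figure 1: Subtyping and typing. In $(\mu)$, $X$ is not free in $\gamma,B$, and $Y$ is not free in $\gamma,A$.

Note that the converse of $(\bullet{\to})$ is not a subtyping rule. Adding it, together with $A\to\top\simeq\top$, gives $\lambda\mathbf A$, about which we make no claim.

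**Problem 1 (type checking)** *Given $\Gamma$, $M$ and $A$, is $\Gamma\vdash M:A$ derivable?*

Every term has type $\top$, so typability needs a restriction on the type. We ask that the type leave no part of the output unspecified. In [Sev19], absence of $\top$ is the condition which guarantees a Lévy–Longo tree without undefined nodes.

**Problem 2 (typability)** *Given a closed term $M$, is $\vdash M:A$ derivable for some $A$ whose unfolding has no positive occurrence of $\top$?*

We will also cover the variants that exclude $\top$ from all of $A$, or from the whole derivation.

## 3 Levels and linear inequalities

### 3.1 Trees with levels

A *tree* is a nonempty prefix-closed set of *positions* in $\{0,1\}^*$, each labelled by $\to$, by a type variable or by $\top$. Only arrows have children. An arrow at $p$ always has the child $p1$, its codomain. It has the child $p0$, its domain, exactly when $p1$ is not labelled $\top$.

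A position is *proper* if it is present and not labelled $\top$. A tree is proper if its root is. Each proper position has a *level* $\ell(p)\in\mathbb Z$. Levels do not decrease along branches, and they are unbounded along infinite branches.

We write $A|_p$ for the subtree at $p$, with unchanged levels. The *translate* $A+k$ is obtained by adding $k\in\mathbb Z$ to all levels.

The tree $[A]$ of a type is obtained from its unfolding. An infinite chain of modalities becomes a leaf $\top$, and domains of arrows with codomain $\top$ are deleted. The remaining modalities are erased, and the level of a position is the number of modalities that were above it. Equivalent types have the same tree.

A position is *positive* if it contains an even number of $0$s, and *negative* otherwise. A *link* is a pair

$$\{p01^j,\ p1^i\}\qquad(j\geq0,\ i\geq1).$$

It has one positive and one negative end.

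**Definition 1** *Let $A,B$ be trees, and put $\delta=\ell_B-\ell_A$ on the positions proper in both. We write $A\leq B$ if the following conditions hold:*

- *shape: a position present in both trees has the same label in both, whenever it is positive and proper in $B$, or negative and proper in $A$;*
- *links: $\delta(p)\leq\delta(q)$ for each link with negative end $p$ and positive end $q$ on which $\delta$ is defined;*
- *spine: $\delta(1^i)\geq0$ for each $i\geq0$ for which it is defined.*

*We write $A\sqsubseteq B$ if $A\leq B+k$ for some $k$.*

Clearly $\leq$ is reflexive and invariant under translating both sides, and $A\leq A+k$ for $k\geq0$.

**Lemma 1**

1. *The relations $\leq$ and $\sqsubseteq$ are transitive. If $A\sqsubseteq B\sqsubseteq C$, every position proper in $A$ and $C$ is proper in $B$.*
2. *If $A\leq B$ and $1$ is proper in $B$, then $1$ is proper in $A$, and there is $k\geq0$ with $B|_0\leq A|_0+k$ and $A|_1+k\leq B|_1$.*
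3. *If $A\sqsubseteq B\sqsubseteq A$, the two trees have the same positions, the same labels, and the same difference of levels across each link.*

*Proof.* 1. We show by induction that a position present in $A$ and $C$ is present in $B$. If it is moreover proper in $A$ and $C$, one of the two shape conditions makes it proper in $B$, with the same label in all three trees. If $p1$ is present in $A$ and $C$, then $p$ is an arrow in all three, so $p1$ is present in $B$. If $p0$ is present in $A$ and $C$, then $p1$ is proper in all three, so $p0$ is present in $B$. Now the shape conditions compose, and the inequalities add up.

2\. The first claim is the shape condition at $\epsilon$ and $1$. Let $k$ be the least defined value of $\delta(1^i)$ with $i\geq1$. The links at the root give $\delta(01^j)\leq k$. This yields both spine conditions, and the other conditions are inherited.

3\. Use the two shape conditions inductively, then the two opposite inequalities on each link. ∎

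**Proposition 2** *If $\vdash A\preceq B$ then $[A]\leq[B]$.*

*Proof.* We prove by induction on $\gamma\vdash A\preceq B$ that $[\theta A]\leq[\theta B]$, for every substitution $\theta$ such that $[\theta X]\leq[\theta Y]$ for all assumptions $X\preceq Y$ of $\gamma$.

The first three axioms and the rule for $\bullet$ are immediate, and transitivity is Lemma 1. For $A\preceq\bullet A$ we have $\delta=1$. For $({\to}\bullet)$, $\delta$ is $0$ at the root and $1$ elsewhere. For $(\bullet{\to})$ it is $1$ at the root and $0$ elsewhere. This suffices, since the root belongs to no link. In the rule for arrows the only new links are those at the root, and the spine conditions of the premises give $\delta(01^j)\leq0\leq\delta(1^i)$.

For $(\mu)$, choose $X,Y$ fresh for $\theta$. Put $A^0=B^0=\top$, $A^{n+1}=(\theta A)[A^n/X]$ and $B^{n+1}=(\theta B)[B^n/Y]$. The induction hypothesis and the side conditions give $[A^n]\leq[B^n]$ for all $n$. The presence, label and level of a given position in $[A^n]$ are eventually those in $[\theta(\mu X.A)]$, and likewise for $B^n$. Each condition of Definition 1 concerns at most two positions, so it passes to the limit. ∎

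### 3.2 Typing with trees

In this subsection contexts assign trees to variables.

**Definition 2** *The relation $\Gamma\models M:B$ always holds if $B$ is $\top$. For proper $B$ it is defined by induction on $M$:*

- *$\Gamma\models x:B$ if $\Gamma(x)\leq B$;*
- *$\Gamma\models\lambda x.M:B$ if $B$ is an arrow, and either $B|_1$ is $\top$ or $\Gamma,x:B|_0\models M:B|_1$;*
- *$\Gamma\models MN:B$ if, for some arrow $C$, we have $C|_1\leq B$, $\Gamma\models M:C$ and $\Gamma\models N:C|_0$.*

This relation is invariant under translating $\Gamma$ and $B$ together.

**Proposition 3**

1. *If $\Gamma\models M:B$, $\Gamma'\leq\Gamma$ pointwise and $B\leq B'$, then $\Gamma'\models M:B'$.*
2. *If $\Gamma\vdash M:A$ then $[\Gamma]\models M:[A]$.*

*Proof.* 1. We use induction on $M$. The only case needing an argument is $\lambda x.M$ with $B'|_1$ proper. Take $k\geq0$ from Lemma 1(2) for $B\leq B'$. Translation gives $\Gamma+k,\ x:B|_0+k\models M:B|_1+k$. Apply the induction hypothesis with $\Gamma'\leq\Gamma+k$, $B'|_0\leq B|_0+k$ and $B|_1+k\leq B'|_1$.

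2\. We use induction on the derivation. Rule (shift) is a translation. Subsumption follows from part 1 and Proposition 2. The other rules are instances of Definition 2. ∎

When the context is understood we write $M:B$. A term is *live* if it has a proper tree as a type. A variable $i$ is *transparent* if $I:\Gamma(i)$. We then put $A_i=\Gamma(i)|_0$, whenever this subtree exists.

**Lemma 4 (Application)** *Let $B$ be proper.*

1. *If $x\,N_1\cdots N_n:B$, there is $A=\Gamma(x)+k$ with $k\geq0$ such that $A|_{1^n}\leq B$ and $N_l:A|_{1^{l-1}0}$ for $1\leq l\leq n$.*
2. *If $i$ is transparent and $i\,N\,N_1\cdots N_n:B$, there is a translate $A$ of $A_i$ with the same two properties and with $N:A$.*

*In particular $1^n$ is proper in $A$.*

*Proof.* For $n=0$, part 1 is the definition. For part 2, Lemma 1(2) shows that $\Gamma(i)|_1$ is proper, and gives $k$ with $N:A_i+k$ and $\Gamma(i)|_1+k\leq B$. Transparency gives $A_i\leq\Gamma(i)|_1$.

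For the induction step, take $C$ from the last application, and $A$ with $A|_{1^{n-1}}\leq C$ from the induction hypothesis. Lemma 1(2) gives $k\geq0$ with $C|_0\leq A|_{1^{n-1}0}+k$ and $A|_{1^n}+k\leq C|_1\leq B$. Replace $A$ by $A+k$ and use Proposition 3(1). ∎

Thus a transparent variable behaves as one unknown tree, shared up to translation by all its uses.

## 4 An undecidable constraint problem

### 4.1 Valuations

We consider trees made of *cells* of the form $\cdot\to\cdot\to\cdot\to\cdot$, whose first two arguments are again cells. The cell indexed by $w\in\{a,b\}^*$ is at position $\pi(w)$, where $\pi$ is the morphism with $\pi(a)=0$ and $\pi(b)=10$. For a letter $c$ we abbreviate $A|_{\pi(c)}$ to $A|_c$. In each cell we observe two positions: the third arrow $\pi(w)11$ and its codomain $\pi(w)111$.

A *valuation* is a pair $v=(g,s)$ of maps from $\{a,b\}^*$ to $\mathbb Q$. Its *residual* by $u$ is $v_u:w\mapsto v(uw)$. Two words are *adjacent* if one extends the other by one letter on the right. We write $v\sqsubseteq v'$ if, putting $(\delta g,\delta s)=v'-v$,

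$$\max(\delta g(u),\delta s(u))\leq\min(\delta g(w),\delta s(w))\tag{1}$$

for all adjacent $u$ odd and $w$ even. Adding one constant to both components of a valuation does not affect this relation. Moreover $v\sqsubseteq v'$ implies $v'_c\sqsubseteq v_c$ for each letter $c$.

A tree $A$ *has cells* if all positions $\pi(w)111$ are proper. Given a *unit* $\rho>0$, its valuation $\mathrm{val}(A)$ is

$$g(w)=\ell(\pi(w)111)/\rho-3|w|-3,\qquad s(w)=\ell(\pi(w)11)/\rho-3|w|-1.$$

Then $\mathrm{val}(A|_c)$ and $\mathrm{val}(A)_c$ differ by a constant.

**Lemma 5** *If $A$ and $B$ have cells and $A\sqsubseteq B$, then $\mathrm{val}(A)\sqsubseteq\mathrm{val}(B)$.*

*Proof.* Each observed position of cell $wc$ is linked to each observed position of cell $w$. Those of even cells are positive. The four link inequalities give (1). ∎

We need a converse for sufficiently regular valuations. Call $v$ *admissible* if it has integer values and finitely many residuals, and if for all $w$

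$$|s(w)-g(w)|\leq1,\qquad g(wa)=g(wb)\in g(w)+\{-2,0,2\}.$$

Its *parameters* are $m=3+g(a)-g(\epsilon)\in\{1,3,5\}$ and $\kappa=s(\epsilon)-g(\epsilon)\in\{-1,0,1\}$. Define

$$F_\kappa=\bullet^{1+\kappa}(\bullet^{2-\kappa}X\to\bullet^{2-\kappa}X),\qquad T(v)\simeq\bullet^mT(v_a)\to\bullet^mT(v_b)\to F_\kappa.$$

The second equation is a finite guarded system over the residuals of $v$, so it defines a type. By $(\bullet{\to})$ and $({\to}\bullet)$ respectively,

$$F_{-1}\preceq F_0\preceq F_1,\qquad F_1\preceq\bullet F_0,\quad F_0\preceq\bullet F_{-1}.\tag{2}$$

**Proposition 6** *If $v,v'$ are admissible and $v\sqsubseteq v'$, then $\vdash T(v)\preceq\bullet^2T(v')$, by a derivation without $\top$.*

*Proof.* For such a pair $p=(v,v')$, with parameters $m,\kappa$ and $m',\kappa'$, put

$$r_p=\max(0,\kappa-\kappa')\leq2,\qquad P_p=T(v),\qquad Q_p=\bullet^{r_p}T(v').$$

It suffices to derive $P_p\preceq Q_p$. For a letter $c$, let $pc$ be the pair $(v'_c,v_c)$. We have

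$$r_p=\delta g(\epsilon)-\min(\delta g(\epsilon),\delta s(\epsilon)),\qquad r_{pc}=\max(\delta g(c),\delta s(c))-\delta g(c),$$

and $m-m'=\delta g(\epsilon)-\delta g(c)$. Hence (1) gives $r_p+m'\leq m-r_{pc}$. Consider the guarded contexts

$$\Phi_p(B_a,B_b)=\bullet^{m-r_{pa}}B_a\to\bullet^{m-r_{pb}}B_b\to F_\kappa,$$
$$\Psi_p(A_a,A_b)=\bullet^{r_p}(\bullet^{m'}A_a\to\bullet^{m'}A_b\to F_{\kappa'}).$$

They satisfy $P_p\simeq\Phi_p(Q_{pa},Q_{pb})$ and $Q_p\simeq\Psi_p(P_{pa},P_{pb})$. From $A_a\preceq B_a$ and $A_b\preceq B_b$ we derive, using (2) and then $(\bullet{\to})$,

$$\Phi_p(B_a,B_b)\ \preceq\ \bullet^{r_p+m'}A_a\to\bullet^{r_p+m'}A_b\to\bullet^{r_p}F_{\kappa'}\ \preceq\ \Psi_p(A_a,A_b).$$

Doing this twice gives guarded contexts $\Phi'_p,\Psi'_p$ with four holes, indexed by pairs of letters $cd$. They satisfy $P_p\simeq\Phi'_p((P_{pcd}))$ and $Q_p\simeq\Psi'_p((Q_{pcd}))$, and $\Phi'_p((A_{cd}))\preceq\Psi'_p((B_{cd}))$ is derivable from the four judgements $A_{cd}\preceq B_{cd}$.

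Only finitely many pairs arise from $(v,v')$. Give each of them fresh variables $X_p,Y_p$. For a set $J$ of these pairs, define $P_p^J=X_p$ and $Q_p^J=Y_p$ if $p\in J$, and otherwise

$$P_p^J=\mu X_p.\Phi'_p\big((P_{pcd}^{J\cup\{p\}})\big),\qquad Q_p^J=\mu Y_p.\Psi'_p\big((Q_{pcd}^{J\cup\{p\}})\big).$$

By downward induction on $J$, rule $(\mu)$ gives $\{X_q\preceq Y_q\}_{q\in J}\vdash P_p^J\preceq Q_p^J$. For $J=\emptyset$ these types have the same unfoldings as $P_p$ and $Q_p$. ∎

### 4.2 Simulating a queue

A valuation is *flat* if $g=0$ and $0\leq s\leq1$. We identify it with $s$. For flat valuations, (1) says:

$$v\sqsubseteq v'\quad\text{iff}\quad v\leq v'\text{ on even words and }v\geq v'\text{ on odd words.}\tag{3}$$

The least flat valuation $L$ is $0$ on even words and $1$ on odd words. The greatest is $U=1-L$, and $L_c=U$ for each letter $c$.

For $n\in\{0,1,2,3\}$ and a letter $c$, let $Z_{n,c}$ consist of the words $w$ and $wc$ with $|w|\equiv n\pmod4$. Define an admissible valuation $E_{n,c}$ by

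$$g(w)=(-1)^{n+|w|},\qquad s=0\text{ on }Z_{n,c},\qquad s=g\text{ elsewhere.}$$

**Lemma 7**

1. *If $L\sqsubseteq v\sqsubseteq U$, then $v$ is flat up to an additive constant.*
2. *Let $v$ be flat. The constraint $E_{n,c}\sqsubseteq v$ for odd $n$, or $v\sqsubseteq E_{n,c}$ for even $n$, holds iff $v(w)\leq v(wc)$ whenever $|w|\equiv n\pmod4$.*

*Proof.* 1. The two comparisons give opposite inequalities between the values of $g$ on adjacent words. So $g$ is constant, and we may take it to be $0$. The inequalities between $\delta s$ and $\delta g=0$ then give $0\leq s\leq1$.

2\. In both cases $\delta g(w)=(-1)^{|w|}$. We have $\delta s=\pm v$ on $Z_{n,c}$ and $\delta s=\delta g\pm v$ elsewhere, with the sign $+$ exactly when $n$ is odd. Let $u$ odd and $w$ even be adjacent. Then $\delta s(u)\leq1$ and $\delta s(w)\geq-1$, so the three inequalities of (1) that involve $\delta g$ hold. The values of $\pm v$ differ by at most $1$, so $\delta s(u)\leq\delta s(w)$ holds if either word is outside $Z_{n,c}$. The adjacent pairs inside $Z_{n,c}$ are exactly those of the statement, and on them the remaining inequality is the stated one. ∎

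The Appendix shows this mechanism on finite types.

A *constraint system* is a finite set of constraints $\xi\sqsubseteq\eta$ and $\xi\sqsubseteq\eta_c$. Here $\xi,\eta$ are unknowns or admissible valuations (*constants*), and $c$ is a letter. The system must contain $L\sqsubseteq\xi$ and $\xi\sqsubseteq U$ for every unknown $\xi$.

A *queue machine* has finitely many states. Each state $q$ has a letter $c(q)$ and a residue $n(q)$ modulo $4$. There are an initial state $q_0$ of residue $0$, a final state $\mathrm{acc}$, and a final state $\mathrm{rej}$ of residue $1$. Each non-final state has one instruction, of one of two kinds:

- a *move* to a state $q'$ with $n(q')\equiv n(q)+1$, which takes $(q,w)$ to $(q',w\,c(q))$;
- if $n(q)$ is odd, a *read* with targets $q_a,q_b$ of residue $n(q)$, which takes $(q,w)$ to $(q_d,u)$, where $w\,c(q)=du$ and $d$ is a letter.

The run starts in $(q_0,\epsilon)$. Thus $|w|\equiv n(q)$ in every reachable configuration $(q,w)$.

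**Lemma 8** *From a Turing machine one can compute a queue machine that accepts, respectively rejects, exactly when the Turing machine does on the empty input.*

*Proof.* We use the usual circular tape (see for instance [NW09]). Encode the tape cells, with marks for the head and the ends, by blocks over $\{a,b\}$ of one even length. Keep a bounded window in the finite control and the rest, at least one block, in the queue. Rotate the tape by reading one letter and writing one letter, and perform one transition per rotation. When a new cell is needed, write one extra block.

The queue has even length before each read, and at least one letter is written before the first read and between consecutive reads. Use one state per written letter. The last one before a read has odd residue and carries the read instruction; the others are moves. Record the length modulo $4$ in the state, and add moves to reach residue $1$ before rejecting. ∎

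**Proposition 9** *From a queue machine one can compute a constraint system which has an admissible solution if the machine accepts, and no rational solution if it rejects.*

*Proof.* Let $S$ agree with $L$ except that $S(\epsilon)=1$. Let $R$ agree with $L$ except that $R(w)=0$ when $|w|\equiv1\pmod 4$. Take one unknown $\alpha^q$ per state, with the following constraints:

- bounds: $L\sqsubseteq\alpha^q\sqsubseteq U$, $\ S\sqsubseteq\alpha^{q_0}$ and $R\sqsubseteq\alpha^{\mathrm{rej}}$;
- appending: the constraint of Lemma 7(2) between $\alpha^q$ and $E_{n(q),c(q)}$;
- moves: $\alpha^q\sqsubseteq\alpha^{q'}$ if $n(q)$ is odd, and $\alpha^{q'}\sqsubseteq\alpha^q$ if it is even;
- reads: $\alpha^{q_d}\sqsubseteq(\alpha^q)_d$ for $d=a,b$.

Consider a rational solution. By Lemma 7(1) we may assume it flat. We claim that $\alpha^q(w)=1$ for each reachable $(q,w)$. The constraint with $S$ gives this initially. The appending constraint then gives $\alpha^q(w\,c(q))=1$, and by (3) the move or read constraint passes the value $1$ to the next configuration. The constraint with $R$ therefore prevents the machine from rejecting.

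Suppose now that the machine accepts. Let $W_q$ be the finite set of words $w$ such that $(q,w)$ is reachable. Call $\alpha^q$ *active* on words of length $n(q)$ or $n(q)+1$ modulo $4$. On these words let it be the characteristic function of $W_q\cup W_q\,c(q)$. Elsewhere let it agree with $L$ if $n(q)$ is odd, and with $U$ if $n(q)$ is even. These valuations are admissible, and they satisfy the bounds and the appending constraints.

In a move or read constraint, the left side agrees with $L$ where it is inactive, and the right side agrees with $U$ where it is inactive. So (3) needs checking only where both are active. For a move these are the words of length $n(q)+1$ modulo $4$, and the condition is $W_q\,c(q)\subseteq W_{q'}$. For a read they are the words $u$ of length $n(q)$ modulo $4$, and the condition is that $du\in W_q\,c(q)$ implies $u\in W_{q_d}$. Both conditions hold. ∎

## 5 From constraints to terms

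### 5.1 Type checking

For $m\in\{1,3,5\}$ and $\kappa\in\{-1,0,1\}$ put $G_{m,\kappa}=\bullet^{m+3}X\to F_\kappa$. Let $\Delta$ be the context with the eleven declarations

$$o:X,\qquad h:\bullet^8X\to X\to X,\qquad j_{m,\kappa}:G_{m,\kappa}\to G_{m,\kappa}.$$

We use the following abbreviations, with fresh bound variables:

$$z[N]=\lambda y\,y'y''.N,\qquad z=z[o],\qquad z'=\lambda x\,y.o,\qquad\mathrm{hd}(N)=N\,z\,z\,o.$$

Let $\mathcal C$ be a constraint system. We count all residuals of its constants as constants. Take a variable $i_\xi$ for each unknown or constant $\xi$. The *checks* of $\mathcal C$ are the following terms.

- For a constraint $\xi\sqsubseteq\eta$: the term $\mathrm{hd}(i_\eta(i_\xi z))$.
- For $\xi\sqsubseteq\eta_a$: the term $i_\eta\,z\,(i_\xi z)\,z\,o$.
- For $\xi\sqsubseteq\eta_b$: the term $i_\eta\,z\,z\,(i_\xi z)\,o$.
- For a constant $v$ with parameters $m,\kappa$, writing $j=j_{m,\kappa}$: the three terms

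$$K_{v,c}=\mathrm{hd}\big(i_v(\lambda y_a\,y_b.\ j\,z'\,(\mathrm{hd}(i_{v_c}y_c)))\big)\qquad(c=a,b),$$
$$K_v=j\,\big(\lambda x.\ i_v\,z\,(i_{v_a}z[x])\,(i_{v_b}z[x])\big)\,o\,o.$$

For terms $N_1,\dots,N_p$ put $\langle N_1,\dots,N_p\rangle=h\,N_1(h\,N_2(\cdots(h\,N_p\,o)))$. Write $\mathbf{new}\ i\ \mathbf{in}\ M$ for $(\lambda i.M)I$, and iterate this for a list of variables. If this term is live, then by Definition 2 so is $M$, in an extended context where $i$ is transparent. Finally let

$$M_{\mathcal C}=\mathbf{new}\ (i_\xi)_\xi\ \mathbf{in}\ \langle\text{the checks of }\mathcal C\rangle.$$

**Lemma 10** *Suppose $\mathcal C$ has an admissible solution, and extend $\Delta$ by $i_\xi:T(\xi)\to T(\xi)$, reading each unknown as its value. Then every check has type $\bullet^8X$. Hence $\Delta\vdash M_{\mathcal C}:X$, by a derivation without $\top$.*

*Proof.* Since $A\preceq\bullet^nA$, any function can be applied under $n$ modalities. For admissible $v$ we have two facts. If $N:\bullet^{n+3}X$, then $z[N]:\bullet^nT(v)$, by $(\bullet{\to})$ and $F_{-1}\preceq F_\kappa$; in particular $z:T(v)$. If $N:\bullet^nT(v)$, then $\mathrm{hd}(N):\bullet^{n+3}X$. Similarly $z':G_{m,\kappa}$.

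By Proposition 6 the check of each constraint has type $\bullet^5X$. In $K_{v,c}$ declare $y_d:\bullet^mT(v_d)$ for $d=a,b$. The body of the abstraction has type $F_\kappa$, so the abstraction has type $T(v)$. In $K_v$ declare $x:\bullet^{m+3}X$, so that the abstraction has type $G_{m,\kappa}$. These checks then have type $\bullet^3X$. ∎

For a tree in which $0$ and $11$ are proper, call $\ell(1)-\ell(0)$ and $\ell(11)-\ell(0)$ its *first* and *second gap*. A context of trees is *calibrated with unit* $\rho>0$ if, for each $j=j_{m,\kappa}$, the variable $j$ is transparent and the gaps of $A_j$ are

$$(\kappa-2-m)\rho\qquad\text{and}\qquad-m\rho.\tag{4}$$

The context $[\Delta]$ is calibrated with unit $1$.

**Lemma 11** *Suppose that, in a calibrated context, all $i_\xi$ are transparent and all checks of $\mathcal C$ are live. Then $\mathcal C$ has a rational solution.*

*Proof.* Write $A_\xi$ for $A_{i_\xi}$. We first determine the trees of the constants. Fix a constant $v$ and a letter $c$. Let $\ell$ denote the levels of $A_v$, and $\ell_j$ those of $A_j$.

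Apply Lemma 4 to $K_{v,c}$. Position $111$ is proper in $A_v$, and the abstraction has a type $A_v+k$. Its body has type $A_v|_{11}+k$ when $y_c$ is declared of type $A_v|_c+k$. Lemma 4 for the body gives $n$ with

$$A_j|_1+n\leq A_v|_{11}+k,\qquad\mathrm{hd}(i_{v_c}y_c):A_j|_0+n.$$

A third application gives a translate $A$ of $A_{v_c}$ with $A_v|_c+k\leq A$ and $A|_{111}\leq A_j|_0+n$. Hence $A_v|_c\sqsubseteq A_{v_c}$, the position $\pi(c)111$ is proper in $A_v$, and $\ell(\pi(c)111)+k\leq\ell_j(0)+n$. With the spine condition and (4) we obtain

$$\ell(11)-\ell(\pi(c)111)\geq(\kappa-2-m)\rho,\qquad\ell(111)-\ell(\pi(c)111)\geq-m\rho.\tag{5}$$

Now consider $K_v$. Its abstraction has a type $A_j+n$, for a new $n$, so $x$ is declared of type $A_j|_0+n$. Lemma 4 for the body gives a new $k$ with

$$A_v|_{11}+k\leq A_j|_1+n,\qquad i_{v_c}z[x]:A_v|_c+k.$$

Therefore $A_{v_c}\sqsubseteq A_v|_c$ and $z[x]:A_v|_c+k$. Since $\pi(c)111$ is proper, the last judgement gives $\ell_j(0)+n\leq\ell(\pi(c)111)+k$. These facts reverse both inequalities (5), so both are equalities.

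We have shown $A_v|_c\sqsubseteq A_{v_c}\sqsubseteq A_v|_c$ for all $v$ and $c$. By Lemma 1(3) and induction on $|w|$, each $A_v$ has cells. The equalities (5) say that $s(\epsilon)-g(c)$ and $g(\epsilon)-g(c)$ are the same in $\mathrm{val}(A_v)$ as in $v$. These are differences across links, so the same induction extends this to $s(w)-g(wc)$ and $g(w)-g(wc)$ for every $w$. Thus $\mathrm{val}(A_v)=v$ up to an additive constant.

For a constraint $\xi\sqsubseteq\eta$, two applications of Lemma 4 to its check give $A_\xi\sqsubseteq A_\eta$. In particular $A_L\sqsubseteq A_\xi\sqsubseteq A_U$ for each unknown $\xi$, so $A_\xi$ has cells by Lemma 1(1). For a constraint $\xi\sqsubseteq\eta_c$, the check gives $i_\xi z$ a type that is a translate of $A_\eta|_c$. This tree is proper, so $A_\xi\sqsubseteq A_\eta|_c$. By Lemma 5, the valuations $\mathrm{val}(A_\xi)$ solve $\mathcal C$. ∎

Let $A_1$ be the type whose arguments are the eleven types of $\Delta$ and whose result is $X$. It contains no $\mu$.

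**Theorem 12** *The set of closed terms $M$ such that $\vdash M:A_1$ is $\Sigma^0_1$-complete. In particular Problem 1 is undecidable.*

*Proof.* Given a Turing machine, compute $\mathcal C$ by Lemma 8 and Proposition 9. Let $M$ be $M_{\mathcal C}$ abstracted over the variables of $\Delta$. If the machine accepts, then $\vdash M:A_1$ by Lemma 10.

Conversely, suppose $\vdash M:A_1$. By Proposition 3, $M_{\mathcal C}$ is live in $[\Delta]$. So the list of checks is live in an extension of $[\Delta]$ where the $i_\xi$ are transparent. Both argument types of $h$ are proper, so every check is live by Lemma 4(1). By Lemma 11 and Proposition 9, the machine does not reject.

The set of the theorem is recursively enumerable, and its preimage contains the accepting machines and no rejecting machine. These two classes are effectively inseparable, so the preimage is creative, hence many-one complete [Rog67]. ∎

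### 5.2 Typability

We now force calibration by pure terms. The role of $X$ is played by

$$D=\mu Y.({\bullet}Y\to{\bullet}Y),$$

and the unit will be the delay between consecutive arrows of this type. Take a variable $t$ and nine variables $j'_{m,\kappa}$, and put

$$e=t\,I,\qquad\mathrm{adv}(N)=e\,(\lambda y.N),\qquad\mathrm{del}(N)=e\,N\,o.$$

The *calibration checks* are

$$N_1=t\,(\lambda x.\,e(e\,x))\,o,\qquad N_2=t\,(\lambda x\,y.\,e(x\,o))\,o\,o,$$

and, for each $m,\kappa$, with $j=j_{m,\kappa}$ and $j'=j'_{m,\kappa}$:

$$\begin{array}{ll}
N_3=j\,(\lambda x.\,\mathrm{adv}^{m+2-\kappa}(x))\,o\,o,\qquad&N_4=j\,(\lambda x\,y.\,\mathrm{adv}^m(x))\,o\,o,\\[2pt]
N_5=j'(j\,z')\,o\,o,&N_6=t\,(\lambda x.\,\mathrm{del}^m(j'z'x\,o))\,o,\\[2pt]
N_7=j'(\lambda x\,y.\,\mathrm{del}^{2-\kappa}(y))\,o\,o.&
\end{array}$$

**Lemma 13** *Substitute $D$ for $X$ throughout. Put $G'_{m,\kappa}=\bullet^{m+3}D\to\bullet^{1+\kappa}(D\to\bullet^{2-\kappa}D)$, and extend $\Delta$ by $t:(D\to D)\to(D\to D)$ and $j'_{m,\kappa}:G'_{m,\kappa}\to G'_{m,\kappa}$. Then every calibration check has type $\bullet^8D$, by a derivation without $\top$.*

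*Proof.* We have $e:D\to D$. If $N:\bullet^nD$ then $\mathrm{del}(N):\bullet^{n+1}D$. If $N:\bullet^{n+1}D$ then $\mathrm{adv}(N):\bullet^nD$, by $(\bullet{\to})$. The abstractions in $N_1$ and $N_2$ have type $D\to D$.

In the other checks declare $x:\bullet^{m+3}D$. In $N_3$ the body has type $\bullet^{1+\kappa}D$, a subtype of $F_\kappa$ by $({\to}\bullet)$. In $N_4$ declare $y:\bullet^3D$ and use $F_{-1}\preceq F_\kappa$. Both abstractions then have type $G_{m,\kappa}$. For $N_5$ use $G_{m,\kappa}\preceq G'_{m,\kappa}$. In $N_7$ declare $y:\bullet^{1+\kappa}D$; the abstraction has type $G'_{m,\kappa}$ by $(\bullet{\to})$. These four checks have type $\bullet^3D$. In $N_6$ the abstraction has type $\bullet^{m+3}(D\to D)$, so $N_6:\bullet^{m+3}D$. ∎

**Lemma 14 (Calibration)** *Suppose that, in a context of trees, $t$ and all $j_{m,\kappa}$ and $j'_{m,\kappa}$ are transparent, and all calibration checks are live. Then the context is calibrated.*

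*Proof.* We use Lemma 4 throughout.

*The unit.* By $N_1$, position $1$ is proper in $A_t$. Put $P=A_t|_0$ and $Q=A_t|_1$. For some $k$ we have $e(e\,x):Q+k$ with $x$ declared of type $P+k$. The outer occurrence of $e$ gives $k_2$ with

$$I:A_t+k_2,\qquad e\,x:P+k_2,\qquad Q+k_2\leq Q+k.$$

Hence $P\leq Q$, and $P$ is proper. The inner occurrence gives $k_1$ with $P+k\leq P+k_1$ and $Q+k_1\leq P+k_2$. Comparing roots gives $k_2\leq k\leq k_1$, so $Q\leq P$. Thus $P$ and $Q$ have the same positions and labels, and the same levels at the positions $1^n$.

By $N_2$, position $1$ is proper in $Q$. For some $k$ we have $e(x\,o):Q|_1+k$ with $x$ declared of type $P+k$. So for some $k'$ we have $x\,o:P+k'$ and $Q+k'\leq Q|_1+k$. The first of these gives $P|_1+k\leq P+k'$. With $\rho=k'-k$ we obtain

$$P|_1\leq P+\rho\leq P|_1.$$

Consequently every $1^n$ is an arrow of $P$, of level $\ell_P(\epsilon)+n\rho$. Levels are unbounded on infinite branches, so $\rho>0$.

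*Timing.* Say that a term is *ready at $n$* if it has a proper type whose root has level at most $n$. In any extension of the context:

- if $\mathrm{adv}(N)$ is ready at $n$, then $N$ is ready at $n+\rho$;
- if $\mathrm{del}(N)$ is ready at $n$, then $N$ is ready at $n-\rho$.

Indeed, in the first case $\lambda y.N:P+k$ with $\ell_P(\epsilon)+k\leq n$, so $N:P|_1+k$. In the second case $N:P+k$ with $\ell_P(1)+k\leq n$.

*The gaps.* Fix $m,\kappa$. By $N_3$, position $11$ is proper in $A_j$. The abstractions of $N_3$ and $N_4$ are typed by translates of $A_j$. The first timing property shows that $0$ is proper in $A_j$ and that the gaps of $A_j$ are at least the values (4).

By $N_5$, position $11$ is proper in $A_{j'}$ and $A_j\sqsubseteq A_{j'}$. So $0$ is proper in $A_{j'}$, and by the link condition the gaps of $A_j$ are at most those of $A_{j'}$. Let $\ell'$ denote the levels of $A_{j'}$.

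In $N_6$ the variable $x$ is declared with a root level $n$, and the body is ready at this same $n$. Hence $j'z'x\,o$ is ready at $n-m\rho$. For some $k$ we thus have $n\leq\ell'(0)+k$ and $\ell'(11)+k\leq n-m\rho$. So the second gap of $A_{j'}$ is at most $-m\rho$.

Finally, $N_7$ and the second timing property show that $10$ is proper in $A_{j'}$, with $\ell'(10)\leq\ell'(11)-(2-\kappa)\rho$. Levels do not decrease along branches, so $\ell'(1)\leq\ell'(10)$. The first gap of $A_{j'}$ is therefore at most $(\kappa-2-m)\rho$. Hence the gaps of $A_j$ are exactly (4). ∎

**Theorem 15** *Problem 2 is $\Sigma^0_1$-complete. The same holds if $\top$ is excluded from the whole type, or from the whole derivation.*

*Proof.* Given a Turing machine, compute $\mathcal C$ as before and put

$$M=\lambda h\,o.\ \mathbf{new}\ t,(j_{m,\kappa}),(j'_{m,\kappa}),(i_\xi)\ \mathbf{in}\ \langle\text{the calibration checks and the checks of }\mathcal C\rangle.$$

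If the machine accepts, Lemma 13 and Lemma 10, with $D$ substituted for $X$, give a derivation without $\top$ of

$$\vdash M:(\bullet^8D\to D\to D)\to D\to D.$$

Conversely, suppose $\vdash M:A$ where $A$ has no positive $\top$. Then $\models M:[A]$, and the positions $\epsilon,1,11$ of $[A]$ are proper. So the list of checks is live in a context where $h$ has type $[A]|_0$ and all variables introduced by $\mathbf{new}$ are transparent. By Lemma 4(1), the two arguments of a live application of $h$ are typed by translates of $[A]|_{00}$ and $[A]|_{010}$. These positions are positive, hence proper. By induction along the list, every check is live.

Lemmas 14 and 11 now give a rational solution of $\mathcal C$, so the machine does not reject. Each of the three sets of typable terms is recursively enumerable, and we conclude as in Theorem 12. ∎

## 6 Conclusion

Counting modalities along paths turns typing in $\lambda{\bullet}\mu$ into linear inequalities, as it does for Elementary Affine Logic. Here the inequalities range over infinite trees and can follow the run of a queue machine. Type checking and typability are therefore undecidable, in contrast with Severi's subsystem without subtyping.

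The information is stored in the difference between $\bullet A\to\bullet B$ and $\bullet(A\to B)$, so the proof does not apply to systems that identify these types. Theorem 15 also uses a type with infinitely many successive arguments. It does not cover other readings of typability, such as forbidding these types or asking only for a type different from $\top$.

## References

[AC93] R. Amadio and L. Cardelli. Subtyping recursive types. *ACM TOPLAS*, 15(4):575–631, 1993.

[AMRV07] A. Appel, P.-A. Melliès, C. Richards, and J. Vouillon. A very modal model of a modern, major, general type system. In *Proceedings POPL*, 2007.

[BMSS12] L. Birkedal, R. Møgelberg, J. Schwinghammer, and K. Støvring. First steps in synthetic guarded domain theory: step-indexing in the topos of trees. *Logical Methods in Computer Science*, 8(4), 2012.

[BT04] P. Baillot and K. Terui. A feasible algorithm for typing in Elementary Affine Logic. arXiv preprint, December 2004.

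[CDL26] R. Cerda and U. Dal Lago. Staying productive under the palm trees: on graded coeffect typing in the tropical semiring. arXiv:2608.02596, 2026.

[HM95] M. Hoang and J. Mitchell. Lower bounds on type inference with subtypes. In *Proceedings POPL*, 1995.

[KPS95] D. Kozen, J. Palsberg, and M. Schwartzbach. Efficient recursive subtyping. *Mathematical Structures in Computer Science*, 5(1), 1995.

[Nak00] H. Nakano. A modality for recursion. In *Proceedings LICS*, pages 255–266, 2000.

[Nak17] H. Nakano. A modal typing system for self-referential programs and specifications. arXiv:1703.09907, 2017.

[NW09] T. Neary and D. Woods. Four small universal Turing machines. *Fundamenta Informaticae*, 91(1), 2009.

[Rog67] H. Rogers. *Theory of Recursive Functions and Effective Computability*. McGraw-Hill, 1967.

[Row12] R. Rowe. *Semantic Types for Class-based Objects*. PhD thesis, Imperial College London, 2012.

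[SBM26] S. Stepanenko, P. Bahr, and R. Møgelberg. Garlene: guarded recursion in Lean. arXiv:2609.24345, 2026.

[Sev19] P. Severi. A light modality for recursion. *Logical Methods in Computer Science*, 15(1):8:1–8:32, 2019.

[Wel99] J. B. Wells. Typability and type checking in System F are equivalent and undecidable. *Annals of Pure and Applied Logic*, 98:111–156, 1999.

APPENDIX

## A An example

We illustrate Lemma 7(2) on a single edge. Store two bits $x,y\in\{0,1\}$ in the type $B_{x,y}=F_x\to F_y$, and compare it with $E=\bullet^2F_{-1}\to F_1$. The relevant levels are:

| position | $0$ | $01$ | $1$ | $11$ |
|---|---|---|---|---|
| sign | negative | negative | positive | positive |
| level in $E$ | $2$ | $5$ | $2$ | $3$ |
| level in $B_{x,y}$ | $1+x$ | $3$ | $1+y$ | $3$ |
| $\delta$ | $x-1$ | $-2$ | $y-1$ | $0$ |

These positions form four links. Three of the inequalities always hold, and the fourth is $x\leq y$. By Proposition 2, $E\preceq\bullet^nB_{1,0}$ is derivable for no $n$. On the other hand (2) gives

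$$E\preceq B_{1,1}\preceq B_{0,1},\qquad E\preceq\bullet F_0\to\bullet F_0\preceq\bullet B_{0,0}.$$

So the single lower bound $E$ imposes the implication $x\leq y$ while fixing neither bit. Repeated through a recursive type, this implication appends a letter to the queue.
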